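\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\title[An invariance principle for Haar matrices]{An invariance principle in total variation for polynomials of Haar matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gn}{\mathbb{G}_n}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\ud}{\mathrm{d}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{lem}[Th]{Lemma}
\newtheorem{propo}[Th]{Proposition}
\newtheorem{cor}[Th]{Corollary}
\theoremstyle{definition}
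\newtheorem{exs}[Th]{Examples}
\newtheorem{rmq}[Th]{Remark}

\begin{document}

\begin{abstract}
Let $U$ be Haar distributed on the $n\times n$ orthogonal or unitary group. Any real polynomial of degree $d$ in the entries of $U$ can be written $p(\sqrt n\,U)$, where $p$ has traceless coefficient tensors. We prove that $p(\sqrt n\,U)$ is within total variation distance $C(d^6/n)^{1/20}$ of $p(G)$, where $G$ is a standard Gaussian matrix. The constant is absolute, and no influence or moment condition is imposed. Borel's Gaussian approximation thus extends to all polynomials of degree $o(n^{1/6})$; we also show that it fails at degree $n^{1/2+o(1)}$. As an application, convergence in law of polynomials of bounded degree in Haar matrices to a non-constant limit always holds in total variation.
\end{abstract}

\maketitle

\section*{Introduction}

Let $U$ be a Haar distributed orthogonal or unitary $n\times n$ matrix and $G$ a matrix of independent standard Gaussian variables. The laws of $\sqrt n\,U$ and $G$ are mutually singular, yet linear functions cannot tell them apart when $n$ is large. This paper is about the nonlinear problem. Does an arbitrary polynomial in the entries of $U$ have nearly the law of a Gaussian polynomial, and does this persist when the degree grows as a power of $n$?

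We answer both questions positively, and in total variation. A polynomial function on the group has many extensions to the space of all matrices, and one has to pick the \emph{traceless} one (Lemma \ref{lem:rep}). For every real traceless polynomial $p$ of degree at most $d$, we show (Theorem \ref{th:main}) that
$$\dtv\big(p(\sqrt n\,U),\,p(G)\big)\le C\,(d^6/n)^{1/20}.$$
The polynomial may involve all the entries, its law may be far from normal, and the exponent of $n$ does not depend on $d$.

We then give three consequences. Holomorphic polynomials on the unitary group can be transferred to Gaussian matrices with no modification (Corollary \ref{cor:hol}). A fourth moment criterion gives asymptotic normality (Corollary \ref{cor:fourth}). Limit theorems for polynomials of bounded degree in several Haar matrices automatically hold in total variation (Corollary \ref{cor:tv}).

Some restriction on the degree is necessary: the approximation fails slightly above $d=\sqrt n$ (Proposition \ref{prop:det}). We do not locate the exact threshold between $n^{1/6}$ and $n^{1/2}$, and we do not claim that the exponent $1/20$ is optimal.

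Here is how these results relate to earlier work.

{\it Linear functions and small blocks:} The Gaussian limit of a single entry goes back to Borel \cite{Bo}. General linear functions were treated by D'Aristotile, Diaconis and Newman \cite{DDN}, with a total variation rate by Meckes \cite{Me}, and in several dimensions by Chatterjee and Meckes \cite{CM} and by Collins and Stolz \cite{CS}. A $k\times l$ block is close to a Gaussian block in total variation when $kl=o(n)$ \cite{Ji,JM}. This controls all functions of such a block, but not functions of the whole matrix.

{\it Nonlinear functions:} Much is known for particular families, such as traces of powers \cite{DS,Jo} and traces of words \cite{MSS}. Ellis, Kindler, Lifshitz and Minzer \cite{EKLM} compare Haar and Gaussian matrices in degrees up to $\sqrt n$, for special polynomials supported on a small corner. The closest work is that of Cacciatori, Shioya, Ursino and Yokota \cite{CSUY} on metric measure limits of the classical groups. They evaluate the same coefficient tensor of fixed degree on a rescaled Haar matrix and on a Gaussian matrix, and compare moments. The qualitative phenomenon in fixed degree should be credited to them. To our knowledge, no earlier result covers general polynomials in total variation, or in degree growing as a power of $n$.

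{\it Invariance principles and the degree:} For independent variables, the invariance principle of Mossel, O'Donnell and Oleszkiewicz \cite{MOO} requires small influences, and its rate in Kolmogorov distance has an exponent of order $1/d$. Such principles stop at logarithmic degree; see \cite{HAO}. The choice of a harmonic extension on a constrained space also appears in the work of Filmus and Mossel on slices of the cube \cite{FM}.

{\it The method:} We interpolate between $\sqrt n\,U$ and $G$ and integrate by parts along infinitesimal rotations, as in \cite{Me,CM}. For a linear function $\Tr(AU)$, the error term is governed by $\Tr(AUAU)$, which is the quantity controlled in \cite{Me,BG}. Lemma \ref{lem:twist} is a nonlinear version of that control. To avoid losses exponential in $d$, we measure every derivative against a local scale of the polynomial rather than against its $L^2$ norm. This idea comes from work of Kane \cite{Ka} and of Kelley and Meka \cite{KM} on polynomial threshold functions. What is new here is a scale which also dominates the non-Gaussian operators produced by the group, and the use of tracelessness to bound these operators. The last step is a localized integration by parts, a standard tool on Gaussian space (see e.g.\ \cite{NPo}).

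\subsection*{Notation}
The field $\F$ is $\R$ or $\C$, and $\beta=\dim_\R\F$. The group $\Gn$ is $\mathrm O(n)$ or $\mathrm{SO}(n)$ if $\F=\R$, and $\mathrm U(n)$ if $\F=\C$. We let $U$ be Haar distributed on $\Gn$ and put
$$X=\sqrt n\,U.$$
The matrix $G$ is independent of $U$ and has independent standard $\F$-Gaussian entries, with $\E|G_{ij}|^2=1$.

A polynomial on $M_n(\F)$ is a polynomial in the entries $y_{ij}$ and their conjugates. If $\F=\C$, then $\pa_{ij}$ and $\pb_{ij}$ are the Wirtinger derivatives. If $\F=\R$, both denote $\pa/\pa y_{ij}$. We write $\pa V=(\pa_{ij}V)_{i,j}$, $\nabla V=(\pa V,\pb V)$ and $\Delta=\sum_{i,j}\pb_{ij}\pa_{ij}$. For an array $V$ with entries in a Hilbert space, $\|V\|$ is its $\ell^2$ norm, and $\|V\|_2=(\E\|V\|^2)^{1/2}$ if $V$ is random. The notation $a\ls b$ means $a\le Cb$ with $C$ absolute.

\section{Statement of the results}

\subsection{Traceless polynomials}
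We call a polynomial $p$ on $M_n(\F)$ \emph{traceless} if
\begin{equation}\label{eq:traceless}
\sum_j\pa_{ij}\pb_{kj}\,p=0\quad\text{for all }i,k,\qquad\qquad \sum_i\pa_{ij}\pb_{il}\,p=0\quad\text{for all }j,l.
\end{equation}
This implies $\Delta p=0$. The property is preserved by derivatives and by taking real and imaginary parts. It puts no restriction on the function induced on the group.

\begin{lem}\label{lem:rep}
For every real polynomial $f$ of degree at most $d$, there is a real traceless polynomial $p$ of degree at most $d$ such that $f(u)=p(\sqrt n\,u)$ for all $u\in\Gn$.
\end{lem}

\begin{exs}
a) Affine functions are traceless. So is any polynomial of degree at most one in each row and in each column, such as a minor or a permanent.

b) If $\F=\C$, every polynomial in the $y_{ij}$ alone (without conjugates) is traceless.

c) The polynomial $\Tr(AyBy^*)$ is traceless if $\Tr A=\Tr B=0$.

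d) The polynomial $\sum_j|y_{1j}|^2$ is not traceless. It is constant at $X$ and has a density at $G$, so the hypothesis of the next theorem cannot be dropped.
\end{exs}

\subsection{The invariance principle}

\begin{Th}\label{th:main}
There is an absolute constant $C$ such that, for all $n,d\ge1$ and every real traceless polynomial $p$ on $M_n(\F)$ of degree at most $d$,
$$\dtv\big(p(X),p(G)\big)\le C\Big(\frac{d^6}{n}\Big)^{1/20}.$$
\end{Th}

\begin{rmq}
Linear combinations of traceless polynomials are traceless. Hence the joint characteristic functions of any family of real traceless polynomials of degree at most $d$, evaluated at $X$ and at $G$, are uniformly within $2C(d^6/n)^{1/20}$ of each other, whatever the size of the family.
\end{rmq}

\subsection{Applications}
The first corollary is immediate.

\begin{cor}\label{cor:hol}
Let $\Gn=\mathrm U(n)$ and let $h$ be a holomorphic polynomial of degree at most $d$. Then
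$$\dtv\big(\re h(X),\re h(G)\big)\le C(d^6/n)^{1/20}.$$
\end{cor}

This applies, for instance, to $\Tr(A_1yA_2y\cdots A_dy)$ with arbitrary matrices $A_r$, and to all matrix coefficients of polynomial representations of $\mathrm{GL}_n(\C)$ of degree at most $d$.

\begin{cor}\label{cor:fourth}
Let $p$ be real, traceless and homogeneous of degree $d$, with $\E\,p(G)^2=1$. Then
$$\dtv\big(p(X),\mathcal N(0,1)\big)\le 2\sqrt{\tfrac13\big(\E\,p(G)^4-3\big)}+C(d^6/n)^{1/20}.$$
\end{cor}

The next statement involves no tracelessness assumption.

\begin{cor}\label{cor:tv}
Fix $d$ and $m$. For each $n$, let $f_n$ be a real polynomial of degree at most $d$ in the entries of $m$ independent Haar matrices of $\Gn$. If $f_n$ converges in law to a non-constant random variable, then it converges in total variation.
\end{cor}

\subsection{A bound on the admissible degrees}

\begin{propo}\label{prop:det}
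Let $\Gn=\mathrm O(n)$ and let $p$ be the determinant of the upper left $d\times d$ block, which is traceless. If $d\le n/2$ and $d^2/(n\sqrt{\log n})\to\infty$, then $\dtv(p(X),p(G))\to1$.
\end{propo}

\section{Proofs}

\subsection{Preliminaries on traceless polynomials and integration by parts}

\begin{proof}[Proof of Lemma \ref{lem:rep}]
Give the complex-valued polynomials the Fischer inner product, for which multiplication by $y_{ij}$ and $\bar y_{ij}$ is adjoint to $\pa_{ij}$ and $\pb_{ij}$. By \eqref{eq:traceless}, the traceless homogeneous polynomials of degree $k$ form the orthogonal complement of the span of the multiples, of degree $k$, of the entries of $yy^*$ and $y^*y$. These entries are constant on $\sqrt n\,\Gn$. So on this set a homogeneous polynomial of degree $k$ equals a traceless one plus a polynomial of degree at most $k-2$. We conclude by induction on $k$, and take the real part.
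\end{proof}

For $A\in M_n(\F)$, we define the differential operators
\begin{equation}\label{eq:ops}
R_A=\sum_{i,j}A_{ij}\pa_{ij},\qquad (N_A)_{kj}=\sum_{i,l}A_{il}\,\pa_{kl}\pa_{ij},\qquad S_A=\sum_{k,j}A_{kj}(N_A)_{kj}.
\end{equation}
Note that $\sum A_{kj}(N_B)_{kj}$ is symmetric in $A$ and $B$. We write $R,N,S$ for the operators obtained when $A$ is the variable $y$ itself, with the coefficients placed to the left of the derivatives.

\begin{lem}\label{lem:ops}
Let $q$ be traceless of degree at most $d$. Then $\pa_{ij}q$, $Rq$, $N_{kj}q$ and $Sq$ are traceless of degree at most $d$. Evaluated at $G$, they satisfy
$$\|\pa q\|_2^2\le d\|q\|_2^2,\quad \|Rq\|_2^2\le d^2\|q\|_2^2,\quad \|Nq\|_2^2\le d^3\|q\|_2^2,\quad \|Sq\|_2^2\le d^4\|q\|_2^2.$$
\end{lem}

\begin{proof}
The polynomial $q$ is a sum of terms $\langle T,y^{\otimes a}\otimes\bar y^{\otimes b}\rangle$, with $b=0$ if $\F=\R$. Each slot of $T$ carries a row index and a column index, and $T$ is symmetric in its first $a$ slots and in its last $b$ slots. Condition \eqref{eq:traceless} says that $T$ vanishes when one contracts the row indices, or the column indices, of a $y$-slot and a $\bar y$-slot (of any two slots if $\F=\R$). By Wick's formula, the terms are then orthogonal at $G$, with squared norms $a!\,b!\,\|T\|^2$. For a traceless tensor which is not symmetric, this expression is an upper bound.

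The operator $R$ multiplies $T$ by $a$. The operator $\pa$ multiplies it by $a$ and leaves one slot free. The operators $S$ and $N$ multiply it by $a(a-1)$ and exchange the column indices of two $y$-slots; $N$ also leaves one of these two slots free. All these operations preserve the vanishing of the contractions. They multiply the squared norm by at most $a^2$, $a$, $a^2(a-1)^2$ and $a(a-1)^2$ respectively.
\end{proof}

\begin{lem}\label{lem:ibp}
Put $n_\beta=n+\beta-2$. Let $h$ be smooth, and in the first formula assume that $h$ and $\nabla h$ have polynomial growth. Then
\begin{align}
\E[G_{ij}h(G)]&=\E[\pb_{ij}h(G)],\label{eq:ibpG}\\
n_\beta\,\E[X_{ij}h(X)]&=\E\Big[n\,\pb_{ij}h(X)-\sum_{k,l}X_{il}X_{kj}\,\pa_{kl}h(X)\Big].\label{eq:ibpX}
\end{align}
\end{lem}

\begin{proof}
The first formula is classical. For the second, consider the vector fields $L_{ik}=\sum_l(y_{il}\pa_{kl}-\bar y_{kl}\pb_{il})$. They lie in the complex span of the generators of left multiplication by $\Gn$, so $\E[L_{ik}(y_{kj}h)(X)]=0$. We sum over $k$. We have $\sum_kL_{ik}y_{kj}=n_\beta y_{ij}$, and $\sum_kX_{kj}\bar X_{kl}=n\mathbf 1_{j=l}$. This gives \eqref{eq:ibpX}.
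\end{proof}

\subsection{A local scale for the polynomial}
Until the end of Section \ref{sec:main}, we fix a non-constant real traceless polynomial $p$ of degree at most $d$, and we set
\begin{equation}\label{eq:param}
\eps=(d^6/n)^{1/20},\qquad \la=\eps/d,\qquad \delta=\la^{-3}n^{-1/2}=\eps^7.
\end{equation}
We assume $\eps\le1/2$, since otherwise the theorem is trivial. In particular $\la\le\eps$ and $\la^{-2}\le n^{1/3}$.

For a real vector-valued polynomial $V$, put
$$DV=\big(\la\,\pa V,\ \eps\la^2RV,\ \eps\la^3NV,\ \eps\la^4SV\big),$$
where complex numbers are regarded as pairs of real numbers. Define
$$P=(p,Dp,D^2p,\dots),\qquad Q=(Dp,D^2p,\dots),\qquad s=\|Q\|.$$
By Lemma \ref{lem:ops}, $\|D^kp(G)\|_2^2\le2^{-k}\|p(G)\|_2^2$. All norms on the polynomials of degree at most $d$ are equivalent, so $P$ and $Q$ are polynomials with coefficients in $\ell^2$. Their coordinates are real, traceless and of degree at most $d$. The values of $Q$ span a finite-dimensional Euclidean space $E$, and $P=(p,Q)$ takes values in $\R\times E$. Some coordinate of $Q$ is a nonzero constant, so $s$ is smooth and bounded away from zero.

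Up to the order of the coordinates, $D^mP=(D^mp,D^{m+1}p,\dots)$. Hence $DP=Q$, and $\|D^mP\|\le s$ for all $m\ge1$. The following bounds therefore hold \emph{at every point} of $M_n(\F)$:
\begin{gather}
\|\nabla^mP\|\ls\frac{s}{\la^m}\quad(1\le m\le4),\qquad\|\nabla s\|\ls\frac s\la,\label{eq:jet1}\\
\|RP\|\ls\frac{s}{\eps\la^2},\qquad \|NP\|\ls\frac s{\eps\la^3},\qquad \|N\nabla P\|+\|\nabla NP\|+\|SP\|\ls\frac s{\eps\la^4}.\label{eq:jet2}
\end{gather}

\begin{lem}\label{lem:div}
Let $W\in M_n(\F)$ be deterministic, $0\le\sigma\le1$, $Z=\sigma G$ and $Y=W+Z$. Let $V=(V_{ij})$ be an array of polynomials with values in a Hilbert space, such that $\sum\pb_{ij}V_{ij}=0$. Then, with all functions evaluated at $Y$,
$$\Big\|\frac1s\sum_{i,j}Z_{ij}V_{ij}\Big\|_2\ls\frac1\la\Big\|\frac Vs\Big\|_2+\Big\|\frac{\nabla V}s\Big\|_2 .$$
\end{lem}

\begin{proof}
Regard $u=V(Y)/s(Y)$ as a function of $G$. By \eqref{eq:ibpG}, the operator $G_{ij}-\pb_{ij}$ is the adjoint of $\pa_{ij}$. The commutator of $\pa_{kl}$ with it is $\mathbf 1_{(k,l)=(i,j)}$. This gives the usual divergence inequality
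$$\Big\|\sum(G_{ij}-\pb_{ij})u_{ij}\Big\|_2^2=\|u\|_2^2+\sum\E\langle\pa_{kl}u_{ij},\pa_{ij}u_{kl}\rangle\le\|u\|_2^2+\|\pa u\|_2^2.$$
By \eqref{eq:jet1}, $\|\pa u\|\ls\|\nabla V\|/s+\|V\|/(\la s)$. By the hypothesis on $V$, we have $\sum\pb_{ij}u_{ij}=-\sigma s^{-2}\sum V_{ij}\pb_{ij}s$, whose norm is $\ls\|V\|/(\la s)$.
\end{proof}

\begin{lem}\label{lem:contr}
With $W,Z,Y$ as above, and all functions evaluated at $Y$,
\begin{equation}\label{eq:W}
\|R_WP/s\|_2\ls\la^{-3},\qquad\|N_WP/s\|_2\ls\la^{-4},\qquad\|S_WP/s\|_2\ls\la^{-5}.
\end{equation}
Moreover, when $Y=G$,
\begin{equation}\label{eq:G}
\|RP/s\|_2\ls\la^{-2},\qquad\|NP/s\|_2\ls\la^{-3},\qquad\|SP/s\|_2\ls\la^{-4}.
\end{equation}
\end{lem}

\begin{proof}
We apply Lemma \ref{lem:div} to the arrays
$$\pa P,\qquad(\pa_{kl}\pa_{ij}\nabla^mP)_{i,l},\qquad NP,\qquad N_WP.$$
In the second one, the indices $k,j$ are absorbed in the Hilbert space. Each array has zero divergence by \eqref{eq:traceless}, because $\pb$ shares a summed index with one of the $\pa$'s. When $\F=\R$, the divergence of $NP$ has one more term, which comes from differentiating the coefficient $y_{il}$; it equals $\Delta P=0$.

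With \eqref{eq:jet1}, the first two arrays give
\begin{equation}\label{eq:Z}
\|R_ZP/s\|_2\ls\la^{-2},\qquad\|N_Z\nabla^mP/s\|_2\ls\la^{-3-m}\quad(m=0,1).
\end{equation}

At the point $Y$, we have $R_W=R-R_Z$ and $N_W=N-N_Z$. By \eqref{eq:jet2}, \eqref{eq:Z} and $\eps\ge\la$, we obtain the first two bounds of \eqref{eq:W}, and also $\|\nabla N_WP/s\|_2\ls\la^{-5}$. By the symmetry noted after \eqref{eq:ops},
$$S_WP=SP-\sum Z_{kj}(NP)_{kj}-\sum Z_{kj}(N_WP)_{kj}.$$
Lemma \ref{lem:div} and \eqref{eq:jet2} then give the third bound of \eqref{eq:W}.

Now let $W=0$ and $Y=Z=G$. The first two bounds of \eqref{eq:G} are contained in \eqref{eq:Z}. Since $\|\nabla NP\|\ls\|N\nabla P\|+\|\nabla^2P\|$, we also have $\|\nabla NP/s\|_2\ls\la^{-4}$. The third bound follows from Lemma \ref{lem:div} applied to $SP=\sum G_{kj}(NP)_{kj}$.
\end{proof}

The next lemma is a vector-valued form of Kane's relative anti-concentration inequality \cite{Ka}; see also \cite{KM}. We include a proof because we use the linear dependence on $d$.

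\begin{lem}\label{lem:circle}
For all $K>0$, $\Pp\big(\|\pa Q(G)\|\ge K\|Q(G)\|\big)\ls d/K$.
\end{lem}

\begin{proof}
a) Let $f\neq0$ be a real trigonometric polynomial of degree at most $d$. We claim that the normalized measure of $\{\theta:|f'(\theta)|\ge K|f(\theta)|\}$ is at most $2d/K$.

We can write $|f(\theta)|=c\prod_r|1-a_re^{i\theta}|$, with at most $2d$ factors and $|a_r|\le1$. Then $f'/f=\im h(e^{i\theta})$, where
$$h(z)=\frac12\sum_r\frac{1+a_rz}{1-a_rz}.$$
In the unit disc $\re h\ge0$, and $h(0)\le d$. The harmonic function $\re\big(h/(h+K)\big)$ takes values in $[0,1]$, and it is at least $1/2$ wherever $|h|\ge K$. Its value at $0$ is at most $d/K$, so the mean value property proves the claim.

b) Let $G'$ be a copy of $G$ and $\xi$ a standard Gaussian vector of $E$, all independent. Put $f(\theta)=\langle\xi,Q(G\cos\theta+G'\sin\theta)\rangle$. The law of $(f(\theta),f'(\theta))$ does not depend on $\theta$. So by a),
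$$\Pp\big(|f'(0)|\ge K|f(0)|/12\big)\le24d/K.$$
Given $G$, the variable $f'(0)$ is a bilinear form in $\xi$ and $G'$. Its variance is $\beta\|\pa Q(G)\|^2$, and its fourth moment is at most $9$ times the squared variance. By the Paley--Zygmund inequality, $|f'(0)|\ge\|\pa Q(G)\|/2$ with conditional probability at least $1/16$. Also, $|f(0)|>6\|Q(G)\|$ with conditional probability at most $1/36$. Thus, on the event of the lemma, $|f'(0)|\ge K|f(0)|/12$ with conditional probability at least $1/32$.
\end{proof}

We can now show that, at a typical Gaussian point, $s$ is comparable to $\la\|\pa p\|$.

\begin{lem}\label{lem:good}
Put $u=\la^2\|\pa p\|^2/s^2$, so that $0\le u\le1$. Then $\Pp(u(G)<1/2)\ls\eps$.
\end{lem}

\begin{proof}
Since $s^2=\|DP\|^2$ and $P=(p,Q)$,
$$1=u+\frac{\la^2\|\pa Q\|^2}{\|Q\|^2}+\eps^2\,\frac{\la^4\|RP\|^2+\la^6\|NP\|^2+\la^8\|SP\|^2}{s^2}.$$
By Lemma \ref{lem:circle}, the second term exceeds $1/4$ with probability $\ls d\la=\eps$. By \eqref{eq:G}, the third term has expectation $\ls\eps^2$.
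\end{proof}

\subsection{Comparison of smooth functions of $P$}
For $0\le t\le1$, put
$$Y_t=\sqrt t\,X+\sqrt{1-t}\,G.$$
Real multilinear forms on $\R\times E$ are extended complex-multilinearly, and their norms are operator norms. We shall use the inequality
\begin{equation}\label{eq:tri}
\sum_{i,j,k}|x_{ij}|\,|y_{jk}|\,|z_{ki}|\le\|x\|\,\|y\|\,\|z\|.
\end{equation}

The following lemma is the key estimate. The trivial bound on the sum it considers is $n\la^{-2}$.

\begin{lem}\label{lem:twist}
Fix $0<t\le1$, and evaluate $P$, $s$ and their derivatives at $Y_t$. Let $\Omega=\Omega(X,G)$ be a bilinear form on $\R\times E$ which depends smoothly on $X$. Assume that, for $X\in\sqrt n\,\Gn$,
$$\|\Omega\|\ls s^{-2},\qquad\Big(\sum_{i,j}\|\pa_{ij}\Omega\|^2+\|\pb_{ij}\Omega\|^2\Big)^{1/2}\ls\la^{-1}s^{-2},$$
the derivatives of $\Omega$ being taken with respect to $X$. Then
$$\Big|\E\sum_{i,j,k,l}X_{kj}X_{il}\,\Omega[\pa_{kl}P,\pa_{ij}P]\Big|\ls\frac{n\delta}{\sqrt t}.$$
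\end{lem}

\begin{proof}
Put $W=\sqrt t\,X$ and
$$A_{ij}=\pa_{ij}P,\qquad B_{ki}=\sum_lX_{il}A_{kl},\qquad B'_{ib}=\sum_{k,l}X_{il}A_{kl}X_{kb}.$$
Then $\|A\|\ls s/\la$. Since $X/\sqrt n$ is unitary, $\|B\|=\sqrt n\|A\|$ and $\|B'\|=n\|A\|$.

The sum to be estimated is $\sum X_{kj}h_{kj}$, where $h_{kj}=\sum_{i,l}X_{il}\,\Omega[A_{kl},A_{ij}]$. By \eqref{eq:ibpX}, applied conditionally on $G$, its expectation is $(n/n_\beta)\,\E[\Sigma_1-\Sigma_2/n]$, with
$$\Sigma_1=\sum_{k,j}\pb_{kj}h_{kj},\qquad\Sigma_2=\sum_{k,j,a,b}X_{kb}X_{aj}\,\pa_{ab}h_{kj}.$$
Here the derivatives are taken with respect to $X$. In each sum, the derivative can fall on four factors.

a) {\it The sum $\Sigma_1$.} The derivative of $A_{kl}$ gives $\sqrt t\sum_k\pb_{kj}\pa_{kl}P=0$, and the derivative of $A_{ij}$ gives $\sqrt t\sum_j\pb_{kj}\pa_{ij}P=0$, both by tracelessness. The derivative of $X_{il}$ gives $0$ if $\F=\C$. If $\F=\R$, it gives $\sum\Omega[A_{kj},A_{kj}]$, which is $O(\la^{-2})$. The derivative of $\Omega$ gives $\sum(\pb_{kj}\Omega)[B_{ki},A_{ij}]$, which is $O(\sqrt n\,\la^{-3})$ by \eqref{eq:tri}. Hence
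$$|\Sigma_1|\ls\sqrt n\,\la^{-3}.$$

b) {\it The sum $\Sigma_2$.} The derivatives of $X_{il}$, $\Omega$, $A_{kl}$ and $A_{ij}$ give, in this order,
\begin{multline*}
\Sigma_2=\Omega[R_XP,R_XP]+\sum_{a,b,i}(\pa_{ab}\Omega)[B'_{ib},B_{ia}]\\
+\sum_{a,l}\Omega[(N_WP)_{al},B'_{al}]+\sum_{i,b}\Omega[B'_{ib},(N_WP)_{ib}].
\end{multline*}
In the first term, we bound one factor by $\|R_XP\|\le n\|A\|$ and write the other as $R_WP/\sqrt t$. In the second term we use \eqref{eq:tri}. This yields
$$\frac{|\Sigma_2|}n\ls\frac{\|R_WP\|}{\sqrt t\,\la s}+\frac{\sqrt n}{\la^3}+\frac{\|N_WP\|}{\la s}.$$
By \eqref{eq:W}, applied conditionally on $X$, the expectation of the right-hand side is $\ls\la^{-4}t^{-1/2}+\sqrt n\,\la^{-3}+\la^{-5}$.

Since $\la^{-2}\le\sqrt n$ and $\sqrt n\,\la^{-3}=n\delta$, the lemma follows.
\end{proof}

Let us call a real function $\Phi$ on $\R\times(E\setminus\{0\})$ \emph{$M$-admissible} if it is bounded and smooth, and if $\|\Phi^{(k)}(x,v)\|\le M\|v\|^{-k}$ for $k=1,2,3$.

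\begin{propo}\label{prop:comp}
If $\Phi$ is $M$-admissible, then $|\E\,\Phi(P(X))-\E\,\Phi(P(G))|\ls M\delta$.
\end{propo}

\begin{proof}
Put $F=\Phi\circ P$. By \eqref{eq:jet1}, $F$ has bounded first and second derivatives. For $0<t<1$,
$$\frac{\ud}{\ud t}\E F(Y_t)=\frac\beta2\re\sum_{i,j}\E\Big[\Big(\frac{X_{ij}}{\sqrt t}-\frac{G_{ij}}{\sqrt{1-t}}\Big)\pa_{ij}F(Y_t)\Big].$$
By Lemma \ref{lem:ibp}, this equals
$$\frac{\beta}{2n_\beta}\re\E\big[(n-n_\beta)\Delta F(Y_t)-S_XF(Y_t)\big].$$
Since $\Delta P=0$, we have $\Delta F=\sum\Phi''[\pb_{ij}P,\pa_{ij}P]$, so $|\Delta F|\ls M\la^{-2}$. Next,
$$S_XF=\Phi'[S_XP]+\sum_{i,j,k,l}X_{kj}X_{il}\,\Phi''[\pa_{kl}P,\pa_{ij}P].$$
The form $\Omega=\Phi''(P(Y_t))/M$ satisfies the hypotheses of Lemma \ref{lem:twist}. So the last sum has expectation $O(Mn\delta/\sqrt t)$.

For the first term we have two bounds. One is $\|S_XP\|\le n^2\|\nabla^2P\|$. The other comes from \eqref{eq:W}, since $S_X=S_W/t$ with $W=\sqrt t\,X$. Together they give
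$$\E|\Phi'[S_XP]|\ls M\min(n^2\la^{-2},\ \la^{-5}/t).$$
We integrate over $t$, splitting the integral of the minimum at $t=n^{-2}$. This gives
$$|\E F(X)-\E F(G)|\ls M\Big(\frac{\la^{-5}\log n}{n}+\delta\Big).$$
Finally, $\la^{-5}\log n\le\la^{-3}n^{1/3}\log n\ls n\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:main}
It suffices to prove that $|\E\varphi(p(X))-\E\varphi(p(G))|\ls\eps$ for every smooth compactly supported $\varphi:\R\to[0,1]$. We shall replace $\varphi(p)$ by an admissible function of $P$, on both sides. In Steps I to III, $Y$ denotes either $G$ or $X$.

\medskip
{\it Step I: a common integration by parts.} Let $f$ be a real smooth function. If $Y=G$, put
$$\Gamma(f)=\re\sum\pb_{ij}f\,\pa_{ij}p,\qquad\ell=-\re Rp.$$
If $Y=X$, put
$$\Gamma(f)=\re\Big[\sum\pb_{ij}f\,\pa_{ij}p-\frac1n\sum y_{il}y_{kj}\,\pa_{kl}f\,\pa_{ij}p\Big],\qquad\ell=-\re\Big[\frac{n_\beta}nRp+\frac1nSp\Big].$$
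In both cases $\Gamma$ is a derivation. Apply Lemma \ref{lem:ibp} to $h=f\,\pa_{ij}p$, sum over $i,j$, and use $\Delta p=0$. Under the growth condition of that lemma, we get
\begin{equation}\label{eq:Gamma}
\E[\Gamma(f)(Y)]=-\E[f(Y)\ell(Y)].
\end{equation}
On the support of the law of $Y$, the bounds \eqref{eq:jet1} and \eqref{eq:jet2} give
\begin{equation}\label{eq:Gb}
|\Gamma(f)|\ls\|\nabla f\|\,\frac s\la,\qquad|\ell|\ls\frac s{\eps\la^2}.
\end{equation}

\medskip
{\it Step II: non-degeneracy.} Put $g=\la^2\Gamma(p)/s^2$. We claim that
\begin{equation}\label{eq:g}
|g(Y)|\ls1,\qquad\|\nabla g(Y)\|\ls1/\la,\qquad\Pp(g(Y)<1/8)\ls\eps.
\end{equation}

a) If $Y=G$, then $g=u$, and the claim follows from \eqref{eq:jet1} and Lemma \ref{lem:good}.

b) If $Y=X$, then $g=u-v$, where
$$v=\frac{\la^2}{ns^2}\re T,\qquad T=\sum y_{il}y_{kj}\,\pa_{kl}p\,\pa_{ij}p.$$
On $\sqrt n\,\Gn$, we have
$$|T|\le n\|\pa p\|^2,\qquad\|\nabla T\|\ls\sqrt n\,\|\pa p\|^2+n\|\pa p\|\,\|\nabla^2p\|.$$
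So $|v|\ls1$ and $\|\nabla v\|\ls1/\la$ there. This proves the first two bounds of \eqref{eq:g}.

We have $u=\|\pi Q\|^2/\|Q\|^2$ for a coordinate projection $\pi$. Hence a fixed smooth cutoff function of $u$ is an $O(1)$-admissible function of $P$. By Proposition \ref{prop:comp} and Lemma \ref{lem:good},
$$\Pp(u(X)<1/4)\ls\Pp(u(G)<1/2)+\delta\ls\eps.$$

Next, apply Lemma \ref{lem:twist} with $t=1$ and $\Omega[a,a']=v\,s^{-2}a_0a'_0$, where $a_0$ denotes the first coordinate of $a\in\R\times E$. The sum in that lemma is then $vT/s^2$, whose real part is $n\la^{-2}v^2$. Therefore $\E\,v(X)^2\ls\la^2\delta$, and $\Pp(v(X)>1/8)\ls\eps$. This proves \eqref{eq:g}.

\medskip
{\it Step III: smoothing at the local scale.} Fix a smooth $\theta\ge0$, supported in $[1/2,2]$, such that $\sum_{r\in\mathbb Z}\theta(2^{-r}x)=1$ for all $x>0$. Let $\zeta$ be a standard real Gaussian variable, and put
$$\varphi_r(x)=\E\,\varphi(x+\eps^22^r\zeta),\qquad F=\sum_r\theta(2^{-r}s)\,\varphi_r(p).$$
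We claim that
\begin{equation}\label{eq:smooth}
|\E\,\varphi(p(Y))-\E F(Y)|\ls\eps.
\end{equation}

Fix a smooth $\chi:\R\to[0,1]$ which vanishes on $(-\infty,1/16]$ and equals $1$ on $[1/8,\infty)$. Put
$$\omega_r=\chi(g)\,\theta(2^{-r}s),\qquad\rho_r=\frac{\la^2}{s^2}\,\frac{\chi(g)}g\,\theta(2^{-r}s),$$
so that $\rho_r\Gamma(p)=\omega_r$. Let $\mathcal A_r$ be the event $\{2^{r-1}\le s(Y)\le2^{r+1}\}$. At $Y$, the function $\rho_r$ and its gradient vanish outside $\mathcal A_r$. By \eqref{eq:jet1} and \eqref{eq:g}, they satisfy $|\rho_r|\ls\la^2/s^2$ and $\|\nabla\rho_r\|\ls\la/s^2$.

For $a\in\R$, apply \eqref{eq:Gamma} to $f=\varphi(p+a)\rho_r$. With \eqref{eq:Gb}, we obtain
$$\big|\E[\varphi'(p+a)\,\omega_r]\big|=\big|\E\big[\varphi(p+a)\,(\rho_r\ell+\Gamma(\rho_r))\big]\big|\ls\frac{\Pp(\mathcal A_r)}{\eps\,2^r}.$$
We integrate in $a$ from $0$ to $\eps^22^r\zeta$ and average over $\zeta$. This gives
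$$\big|\E[(\varphi_r(p)-\varphi(p))\,\omega_r]\big|\ls\eps\,\Pp(\mathcal A_r).$$
Since $\sum_r\Pp(\mathcal A_r)\le3$, summing over $r$ yields $|\E[(F-\varphi(p))\chi(g)]|\ls\eps$. Finally, $|F-\varphi(p)|\le1$, and $\E[1-\chi(g)]\ls\eps$ by \eqref{eq:g}. This proves \eqref{eq:smooth}.

\medskip
{\it Step IV: conclusion.} The function $F$ is the same for $Y=G$ and $Y=X$. It equals $\Phi\circ P$, where
$$\Phi(x,v)=\sum_r\theta(2^{-r}\|v\|)\,\varphi_r(x).$$
For $k\le3$, we have $\|\varphi_r^{(k)}\|_\infty\ls(\eps^22^r)^{-k}$. At each point, at most three values of $r$ contribute, and they satisfy $2^r\asymp\|v\|$. So $\Phi$ is $O(\eps^{-6})$-admissible. By Proposition \ref{prop:comp} and \eqref{eq:param},
$$|\E F(X)-\E F(G)|\ls\eps^{-6}\delta=\eps.$$
Together with \eqref{eq:smooth}, this proves the theorem.\hfill$\square$

\subsection{Proofs of Corollaries \ref{cor:fourth} and \ref{cor:tv}}
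If $p$ is homogeneous of degree $d$ and $\Delta p=0$, then $p(G)$ belongs to the $d$-th Wiener chaos. A variable $H$ of variance one in a fixed chaos satisfies
$$\dtv(H,\mathcal N(0,1))\le2\sqrt{(\E H^4-3)/3}$$
by \cite[Th.~5.2.6]{NPe}. With Theorem \ref{th:main}, this gives Corollary \ref{cor:fourth}.

For Corollary \ref{cor:tv}, expand $f_n$ into products of monomials, one in the real coordinates of each matrix, and apply Lemma \ref{lem:rep} to each factor. We obtain $f_n=p_n(X_1,\dots,X_m)$, where $p_n$ has degree at most $d$ and is traceless in each matrix separately. Replace the $X_i$ by independent Gaussian matrices $G_i$ one at a time, conditionally on the other matrices. Theorem \ref{th:main} gives
$$\dtv\big(f_n,\ p_n(G_1,\dots,G_m)\big)\le Cm\,(d^6/n)^{1/20}.$$
Hence $p_n(G_1,\dots,G_m)$ has the same limit in law as $f_n$. By a theorem of Nourdin and Poly \cite{NPo}, a sequence in a fixed finite sum of Wiener chaoses which converges in law to a non-constant limit converges in total variation. The corollary follows.\hfill$\square$

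\subsection{Proof of Proposition \ref{prop:det}}
By the Gram--Schmidt procedure, the first $d$ columns of $G$ have the law of the first $d$ columns of $U$ multiplied by an independent upper triangular matrix $T$. The $T_{kk}^2$ are independent $\chi^2$ variables with $n-k+1$ degrees of freedom. Therefore $\log|p(G)|$ has the law of $\log|p(X)|+\Lambda$, where
$$\Lambda=\frac12\sum_{k=1}^d\log(T_{kk}^2/n)$$
is independent of $X$. By Jensen's inequality, $\E\Lambda\le-d(d-1)/(4n)$.

On the other hand, $p(G)^2$ is a product of independent $\chi^2$ variables with $1,\dots,d$ degrees of freedom. So $\log|p(G)|$ has variance $O(\log n)$. By independence, the variance of $\log|p(X)|$ is no larger. The means of these two variables differ by at least $d(d-1)/(4n)$, which is much larger than $\sqrt{\log n}$. Chebyshev's inequality concludes the proof.\hfill$\square$

\end{document}
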